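\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\HC}{\mathrm{HC}}

\title{Dimensional Reduction for Branched Polymer Correlations
from a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brydges and Imbrie showed that the correlation functions of a repulsive
gas in $D$ dimensions are generating functions for branched polymers in
$D+2$ dimensions. We give a proof by calculus and induction. When one
tree of a forest is translated, the derivative of the weight joins that
tree to another, and the resulting terms telescope along a path. In the
plane this identity integrates to a recursion in the number of roots,
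from which the reduction formulas follow.

The proof covers soft interactions and hard spheres throughout the disk
of convergence. It needs no supersymmetry, determinants, invariance
lemma, or expansion in Mayer graphs.
\end{abstract}

\section{Introduction and Main Results}\label{s1}

Fix $D\ge0$ and a weight $U:[0,\infty)\to[0,1]$ of one of two kinds.
A \emph{soft} weight has $U(t)=1-\int_t^\infty U'$, where $U'\ge0$ and
$U'(|y|^2)$ is integrable over $\R^{D+2}$. For \emph{hard spheres},
$U(t)$ is the indicator of $t\ge1$, and
$2U'(|y|^2)\,dy=\delta(|y|-1)\,dy$ is surface measure on the unit sphere.
A forest $F$ on $[N]=\{1,\ldots,N\}$, with vertices at
$y_1,\ldots,y_N\in\R^{D+2}$, has weight
\begin{equation}\label{W}
W_F=\prod_{ij\in F}2U'(|y_i-y_j|^2)\prod_{ij\notin F}U(|y_i-y_j|^2).
\end{equation}
Branched polymers are counted by
\begin{equation}\label{ZBP}
Z_\BP(z)=\sum_{N\ge1}c_Nz^N,\qquad
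c_N=\frac1{N!}\sum_T\int W_T\,dy_2\cdots dy_N,
\end{equation}
where $T$ runs over the trees on $[N]$ and $y_1=0$. Let $z_*$ be the
radius of convergence of this series.

The same weight defines a gas in a box $\Lambda\subset\R^D$, with
\begin{equation}\label{ZHC}
Z_\HC(z)=\sum_{N\ge0}\frac{z^N}{N!}\int_{\Lambda^N}J_N\,dx_1\cdots dx_N,
\qquad J_N=\prod_{1\le i<j\le N}U(|x_i-x_j|^2).
\end{equation}
(The space $\R^0$ is a point of unit mass.) Parisi and Sourlas
\cite{PS81} predicted that branched polymers are governed by a theory in
two fewer dimensions. Brydges and Imbrie \cite{BI03a} found the exact
relation
\begin{equation}\label{pressure}
\lim_{\Lambda\nearrow\R^D}\frac1{|\Lambda|}\log Z_\HC(z)
=-2\pi Z_\BP\Big(-\frac z{2\pi}\Big),
\end{equation}
valid wherever the series on the right converges absolutely.

\bigskip
\noindent{\bf Correlation Functions}
\medskip

Each model has two kinds of correlation function. The first kind fixes
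the positions of $n$ particles or monomers:
\begin{align}
g^{(n)}_\HC(x_1,\ldots,x_n;z)
&=\lim_{\Lambda\nearrow\R^D}\frac1{Z_\HC(z)}\sum_{m\ge0}\frac{z^{n+m}}{m!}
\int_{\Lambda^m}J_{n+m}\,dx_{n+1}\cdots dx_{n+m},\label{gHC}\\
g^{(n)}_\BP(y_1,\ldots,y_n;z)
&=\sum_{p\ge0}\frac{z^{n+p}}{p!}\sum_F\int W_F\,dy_{n+1}\cdots dy_{n+p}.
\label{gBP}
\end{align}
Here $F$ runs over the forests on $[n+p]$ in which every tree contains
exactly one of $1,\ldots,n$.

The second kind consists of measures. For a test function $h$, let
$\rho(h)$ be the sum of $h$ over all particles or monomers. The truncated
density correlation $G^{(n),\mathrm T}_\HC$ of the gas, paired with
continuous compactly supported $h_1,\ldots,h_n$, is the limit as
$\Lambda\nearrow\R^D$ of the cumulant
\begin{equation}\label{GHC}
\frac{\partial^n}{\partial s_1\cdots\partial s_n}\bigg|_{s=0}
\log\Big\langle e^{\sum_ks_k\rho(h_k)}\Big\rangle_\Lambda,
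\end{equation}
where $\langle\cdot\rangle_\Lambda$ is the normalized expectation
associated with (\ref{ZHC}). The density correlation $G^{(n)}_\BP$ of a
single polymer, paired with functions $H_1,\ldots,H_n$ on $\R^{D+2}$, is
\begin{equation}\label{GBP}
\sum_{N\ge1}\frac{z^N}{N!}\sum_T\int W_T\prod_{k=1}^n\rho(H_k)\,
dy_1\cdots dy_N.
\end{equation}
We write $y=(x,w)\in\R^D\times\R^2$ and identify $x$ with $(x,0)$. The
following is the main theorem of \cite{BI03b}.

\begin{theorem}\label{main}
Let $|z|<2\pi z_*$. Then $Z_\HC(z)\ne0$ for every $\Lambda$, the
infinite-volume limits above exist, and for all $n\ge1$,
\begin{align}
g^{(n)}_\HC(x_1,\ldots,x_n;z)
&=(-2\pi)^ng^{(n)}_\BP\Big(x_1,\ldots,x_n;-\frac z{2\pi}\Big),\label{red1}\\
G^{(n),\mathrm T}_\HC(x_1,\ldots,x_n;z)
&=-2\pi\int dw_2\cdots dw_n\,
G^{(n)}_\BP\Big(x_1,y_2,\ldots,y_n;-\frac z{2\pi}\Big).\label{red2}
\end{align}
\end{theorem}

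Equation (\ref{red1}) holds at every point, and (\ref{red2}) is an
equality of measures. The integral in (\ref{red2}) does not depend on
$w_1$, by translation invariance. Setting $w_1=0$ therefore amounts to
averaging $w_1$ against a continuous, compactly supported probability
density $\chi$. Thus the pairing of this integral with $h_1,\ldots,h_n$
is (\ref{GBP}) at activity $-z/2\pi$, with
\begin{equation}\label{H}
H_1(y)=h_1(x)\chi(w),\qquad H_k(y)=h_k(x)\quad(k\ge2).
\end{equation}

The proof in \cite{BI03a,BI03b} rests on the Forest-Root formula, which
extends a result of Brydges and Wright \cite{BW88} and is obtained by
supersymmetric localization. Cutoffs are then removed so as to pin some
trees and disperse the others. Imbrie \cite{Imb03} and Cardy
\cite{Car03,Car23} gave shorter arguments, following the idea in
\cite{BW88} of reducing to Gaussian weights by a Laplace transform. The
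determinant of the Gaussian integral is then cancelled by a Grassmann
integral or by the matrix-tree theorem, and one finishes with the cutoff
argument or the Mayer expansion. A third route is due to Kenyon and
Winkler \cite{KW09}. They show that the volume of planar polymers does not
depend on the radii, and evaluate it for radii of very different sizes.
M\'esz\'aros and Postnikov \cite{MP13} generalized this invariance lemma,
and Helmuth \cite{Hel16} combined it with the Mayer expansion to obtain
(\ref{pressure}) for hard spheres in every dimension.

Our starting point is the Ward identity
\begin{equation}\label{ward}
\frac d{dt}\,g^{(2)}_\BP=\frac12\,G^{(2)}_\BP,\qquad t=|y_1-y_2|^2>0.
\end{equation}
In \cite{BI03b} it is a consequence of Theorem~\ref{main}, and is
attributed to supersymmetry. We reverse the order. An identity of this
type follows directly from the fact that the bond vectors along a path add
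up to the displacement between its ends. Integrating it once gives
Lemma~\ref{step}, which takes over both the evaluation of the planar
integrals and the separation of the trees. The rest is an induction and a
summation, and no result from the papers above is used.

Several ideas do come from earlier work. Freezing the $x_i$ to get a
planar problem is common to \cite{BI03a,KW09,Hel16}. Our sum over the
bonds of a path is related to the sum over the bonds of a cycle in
\cite{KW09}. For \emph{directed} polymers, where the extra coordinate lies
on a half-line, Imbrie \cite{Imb04} proved a forest-root formula by
induction and the fundamental theorem of calculus. The passage from a
factorization identity to generating functions is standard; see
\cite[Chapter~4]{Rue69}.

Section~\ref{s2} treats the planar problem. In Section~\ref{s3} we sum
over the number of particles and obtain Theorem~\ref{main}, together with
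(\ref{pressure}). An appendix shows that the same computation proves the
Forest-Root formula.

\section{Factorization in the Two Extra Dimensions}\label{s2}

Fix points $x_i\in\R^D$, indexed by a finite set $V$. The pair $ij$ then
has the weight
\begin{equation}\label{u}
u_{ij}(t)=U(|x_i-x_j|^2+t),\qquad t=|w_i-w_j|^2.
\end{equation}
For $\emptyset\ne R\subseteq A\subseteq V$, let $\cF(A,R)$ be the set of
forests on $A$ in which every tree contains exactly one element of $R$,
its \emph{root}. Place all the roots at $w=0$ and define
\begin{equation}\label{I}
I(A,R)=\sum_{F\in\cF(A,R)}\int\omega_F\prod_{i\in A\setminus R}dw_i,
\qquad
\omega_F=\prod_{ij\in F}\frac{u'_{ij}}{-\pi}\prod_{ij\notin F}u_{ij},
\end{equation}
where the products run over pairs in $A$. The \emph{bond vectors}
$w_i-w_j$, $ij\in F$, may be used as integration variables, with unit
Jacobian. The integrals converge because
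$\int_{\R^2}u'_{ij}(|b|^2)\,db=\pi\int_0^\infty u'_{ij}$. By translation
invariance $I(A,\{r\})$ is the same for all $r\in A$, and we call it
$I(A)$. Finally, put
\[
J(A)=I(A,A)=\prod_{ij\subseteq A}u_{ij}(0),\qquad J(\emptyset)=1.
\]

\begin{theorem}[Factorization]\label{fact}
For $\emptyset\ne R\subseteq V$,
\begin{equation}\label{factor}
J(V)=\sum_{R\subseteq A\subseteq V}I(A,R)\,J(V\setminus A).
\end{equation}
For soft $U$ this holds for all $(x_i)$. For hard spheres it holds for all
$(x_r)_{r\in R}$ and almost all $(x_i)_{i\notin R}$.
\end{theorem}

We first work with \emph{regular} weights: arbitrary $C^1$ functions
$u_{ij}=u_{ji}$ on $[0,\infty)$ which equal $1$ for large $t$. They need
not have the form (\ref{u}).

\begin{lemma}\label{step}
For regular weights, $\emptyset\ne R\subset A$, and $s\in A\setminus R$,
\begin{equation}\label{rec}
I(A,R\cup\{s\})=I(A,R)+\sum_{B:\ s\in B\subseteq A\setminus R}
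I(A\setminus B,R)\,I(B).
\end{equation}
\end{lemma}

\begin{proof}
We pull the root $s$ from the origin to infinity. Hold $w_s=v$ fixed, keep
$w_r=0$ for $r\in R$, and let $\int$ denote integration over the remaining
$w_i$. Set
\[
\phi(v)=\sum_{F\in\cF(A,R\cup\{s\})}\int\omega_F,\qquad
\psi(v)=\sum_{F'\in\cF(A,R)}\int\omega_{F'}.
\]
Both functions are radial, $\phi(0)=I(A,R\cup\{s\})$, and
$\int_{\R^2}\psi=I(A,R)$.

For a forest $F$ in the first sum, let $B$ be the vertex set of the tree
containing $s$. Use the bond vectors of $F$ as variables. They range over
a bounded set, and changing $v$ translates $B$ rigidly. So $v$ enters only
through the factors $u_{ij}$ with $i\in B$ and $j\in A\setminus B$. For
large $|v|$ these factors equal $1$, the integral splits, and $\phi(v)$
equals the sum over $B$ in (\ref{rec}). Call this value $\phi(\infty)$.

The gradient in $v$ of one such factor is $2(w_i-w_j)u'_{ij}$, which adds
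the bond $ij$ to the forest. Hence
\begin{equation}\label{grad}
\nabla\phi(v)=-2\pi\sum_F\ \sum_{i\in B,\ j\in A\setminus B}
\int(w_i-w_j)\,\omega_{F\cup\{ij\}}.
\end{equation}
The forest $F'=F\cup\{ij\}$ belongs to $\cF(A,R)$, and $ij$ lies on the
path in $F'$ from $s$ to its root, with $i$ on the side of $s$.
Conversely, deleting any bond of that path from any $F'\in\cF(A,R)$ gives
a forest in $\cF(A,R\cup\{s\})$. The terms of (\ref{grad}) with a given
$F'$ therefore correspond exactly to the bonds of this path. Their vectors
$w_i-w_j$ telescope to $w_s-0=v$, so
\begin{equation}\label{key}
\nabla\phi(v)=-2\pi v\,\psi(v).
\end{equation}
Integrate along the ray through a unit vector $e$:
\[
\phi(0)-\phi(\infty)=2\pi\int_0^\infty\psi(\lambda e)\,\lambda\,d\lambda
=\int_{\R^2}\psi=I(A,R).\qedhere
\]
\end{proof}

The last line is the only place where it matters that there are two extra
dimensions. The computation leading to (\ref{key}) works in any dimension.
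With two roots, it proves (\ref{ward}) order by order in $z$ for regular
$U$.

\medskip
\noindent\emph{Proof of (\ref{factor}) for regular weights.}
We use induction on $|V\setminus R|$, for all pairs $(V,R)$ at once. The
case $R=V$ is the definition of $J$. Otherwise choose $s\in V\setminus R$,
write (\ref{factor}) for $(V,R\cup\{s\})$, and insert (\ref{rec}). With
$C=A\setminus B$, this gives
\begin{align*}
J(V)={}&\sum_{A\supseteq R,\ s\in A}I(A,R)\,J(V\setminus A)\\
&+\sum_{C\supseteq R,\ s\notin C}I(C,R)
\sum_{B:\ s\in B\subseteq V\setminus C}I(B)\,J(V\setminus(C\cup B)).
\end{align*}
The inner sum is $J(V\setminus C)$, by the inductive hypothesis for
$(V\setminus C,\{s\})$. The two lines together are (\ref{factor}). \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{fact}.}
It remains to approximate the weights (\ref{u}) by regular ones. If $U$ is
soft, approximate each $u'_{ij}$ in $L^1(0,\infty)$ by continuous functions
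of compact support. Then $u_{ij}=1-\int_t^\infty u'_{ij}$ is approximated
uniformly. Using bond vectors as variables, we see that every integral in
(\ref{I}) converges to its value for $U$.

For hard spheres, put $a_{ij}=1-|x_i-x_j|^2$. If $a_{ij}\le0$ then
$u_{ij}\equiv1$, and forests containing $ij$ contribute nothing. If
$a_{ij}>0$ then $u_{ij}$ jumps from $0$ to $1$ at $a_{ij}$, and
$\pi^{-1}u'_{ij}(|b|^2)\,db$ is the uniform probability measure on the
circle $|b|^2=a_{ij}$. If $a_{rr'}>0$ for two roots, both sides of
(\ref{factor}) vanish, so assume there is no such pair. The points $x_r$
are then distinct. Discarding finitely many hyperplanes for each
$x_i$, $i\notin R$, we may also assume that $a_{ir}\ne a_{ir'}$ for
distinct roots $r,r'$.

Whenever $a_{ij}>0$, replace $u_{ij}(t)$ by $\eta((t-a_{ij})/\epsilon)$,
where $\eta$ is smooth and increases from $0$ to $1$ on $[0,1]$, and is
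constant on either side. This leaves $J$ unchanged. Up to its sign,
$\int\omega_F$ is now the expectation of $\prod_{ij\notin F}u_{ij}$ for
independent bond vectors $(a_{ij}+\epsilon\xi_{ij})^{1/2}e_{ij}$, where
$\xi_{ij}$ has density $\eta'$ and $e_{ij}$ is a uniform unit vector. By
bounded convergence it tends to the hard-sphere value, provided that at
$\epsilon=0$ we have $|w_i-w_j|^2\ne a_{ij}$ almost surely, for each
$ij\notin F$ with $a_{ij}>0$. Since $i$ and $j$ are not both roots,
$w_i-w_j$ is a signed sum of one or more distinct bond vectors. If there
are two or more, their independent uniform directions make the law of
$|w_i-w_j|$ free of atoms. If there is one, then one endpoint, say $j$, is
a root and $i$ is adjacent to another root $r$. In that case
$|w_i-w_j|^2=a_{ir}\ne a_{ij}$. \qed

\section{Dimensional Reduction}\label{s3}

Regard $I_{N,n}=I([N],[n])$ and $I_N=I([N])$ as functions of
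$x_1,\ldots,x_N$. A forest on $[N]$ with $n$ trees has $N-n$ bonds, so
$W_F=(-2\pi)^{N-n}\omega_F$. Consequently
\begin{equation}\label{dict}
(-2\pi)^ng^{(n)}_\BP\Big(x_1,\ldots,x_n;-\frac z{2\pi}\Big)
=\sum_{p\ge0}\frac{z^{n+p}}{p!}\int_{\R^{Dp}}I_{n+p,n}\,
dx_{n+1}\cdots dx_{n+p}.
\end{equation}
Since $W_F\ge0$, the sign of $I_{N,n}$ is $(-1)^{N-n}$, and
\begin{equation}\label{norm}
\frac1{N!}\int|I_N|\,dx_2\cdots dx_N=(2\pi)^{1-N}c_N.
\end{equation}
If the factors $U\le1$ between different trees are dropped from
(\ref{gBP}), the sum becomes a product over the $n$ trees. Hence
\begin{equation}\label{bound}
g^{(n)}_\BP(\,\cdot\,;\mu)\le g^{(1)}_\BP(0;\mu)^n
=\big(\mu Z_\BP'(\mu)\big)^n<\infty,\qquad 0\le\mu<z_*.
\end{equation}
So for $|z|<2\pi z_*$ the sum and integrals in (\ref{dict}) converge
absolutely.

Let $\zeta(x)$ be a complex activity, vanishing outside $\Lambda$, with
$\sup|\zeta|<2\pi z_*$. Write $d\zeta_i=\zeta(x_i)\,dx_i$, and define
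\[
Z(\zeta)=\sum_{N\ge0}\frac1{N!}\int J_N\,d\zeta_1\cdots d\zeta_N,\qquad
P(\zeta)=\sum_{N\ge1}\frac1{N!}\int I_N\,d\zeta_1\cdots d\zeta_N.
\]
These converge absolutely, by $0\le J_N\le1$ and (\ref{norm}). Apply
(\ref{factor}) with $V=[n+m]$ and $R=[n]$, and integrate over the
non-roots. The $\binom mp$ sets $A$ of size $n+p$ contribute equally, so
summing over $m$ gives
\begin{equation}\label{summed}
\sum_{m\ge0}\frac1{m!}\int J_{n+m}\prod_{i=n+1}^{n+m}d\zeta_i
=Z(\zeta)\sum_{p\ge0}\frac1{p!}\int I_{n+p,n}\prod_{i=n+1}^{n+p}d\zeta_i.
\end{equation}
Take $n=1$, replace $\zeta$ by $\tau\zeta$ with $0\le\tau\le1$, and
integrate against $d\zeta_1$. The result is
$\frac d{d\tau}Z(\tau\zeta)=Z(\tau\zeta)\frac d{d\tau}P(\tau\zeta)$. As
$Z(0)=1$ and $P(0)=0$, we conclude that
\begin{equation}\label{exp}
Z(\zeta)=e^{P(\zeta)}.
\end{equation}

\medskip
\noindent\emph{Proof of Theorem~\ref{main}, (\ref{red1}).}
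Take $\zeta=z1_\Lambda$. Then $Z_\HC(z)=Z(\zeta)\ne0$ by (\ref{exp}). By
(\ref{summed}), the finite-volume expression in (\ref{gHC}) is the right
side of (\ref{dict}) with the integrals restricted to $\Lambda^p$. Let
$\Lambda\nearrow\R^D$ and use dominated convergence. \qed

\medskip
\noindent\emph{Proof of Theorem~\ref{main}, (\ref{red2}).}
Take $\zeta=z1_\Lambda\exp(\sum_ks_kh_k)$. For complex $s$ near $0$ the
series $P(\zeta)$ converges uniformly, so it may be differentiated term by
term. By (\ref{exp}), the cumulant (\ref{GHC}) equals
\begin{equation}\label{cum}
\sum_{N\ge1}\frac{z^N}{N!}\int_{\Lambda^N}I_N\prod_{k=1}^n\rho(h_k)\,
dx_1\cdots dx_N.
\end{equation}
Replace $\Lambda$ by $\R^D$ and take absolute values of all factors. By
(\ref{norm}) and translation invariance, the $N$th term is then at most
\[
2\pi\,c_N\Big|\frac z{2\pi}\Big|^NN^n\,\|h_1\|_1\prod_{k\ge2}\|h_k\|_\infty,
\]
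which is summable. So (\ref{cum}) converges to the same expression with
$\Lambda=\R^D$.

Now insert (\ref{H}) in (\ref{GBP}) and expand
$\rho(H_1)=\sum_ih_1(x_i)\chi(w_i)$. In the $i$th term use $i$ as the
root, so that
\[
\sum_T\int W_T\,\chi(w_i)\,dw_1\cdots dw_N=(-2\pi)^{N-1}I_N.
\]
At activity $-z/2\pi$, then, (\ref{GBP}) converges absolutely by the same
bound and equals $(-2\pi)^{-1}$ times the limit of (\ref{cum}). \qed

\medskip
\noindent\emph{Proof of (\ref{pressure}).}
By (\ref{exp}), $\log Z_\HC(z)=P(z1_\Lambda)$. This extends to
$|z|=2\pi z_*$ by continuity if $Z_\BP(z_*)<\infty$. Translation
invariance gives
\[
\frac1{|\Lambda|}\int_{\Lambda^N}I_N
=\int I_N(0,x_2,\ldots,x_N)\,
\frac{|\Lambda\cap\bigcap_{i\ge2}(\Lambda-x_i)|}{|\Lambda|}\,
dx_2\cdots dx_N.
\]
The fraction is at most $1$ and tends to $1$. By (\ref{norm}) and
dominated convergence, $|\Lambda|^{-1}P(z1_\Lambda)$ tends to
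$\sum_N(-2\pi)^{1-N}c_Nz^N=-2\pi Z_\BP(-z/2\pi)$. \qed

\section*{Appendix: The Forest-Root Formula}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Although it was not needed above, the formula behind
\cite{BI03a,BI03b} also follows from the telescoping sum. Let
$V=\{0,\ldots,N\}$, and let $f$ be a smooth function of the variables
$t_{ij}\ge0$, $ij\subseteq V$, which vanishes when $\max_it_{0i}$ is
large. Write $f^{(F)}$ for its derivative with respect to all $t_{ij}$
with $ij\in F$, evaluated at $t_{ij}=|w_i-w_j|^2$. For $0\in R\subseteq V$,
define $I(V,R)$ by (\ref{I}) with $\omega_F=(-\pi)^{-|F|}f^{(F)}$.

Translating $B$ changes only the $t_{ij}$ with $i\in B$ and $j\notin B$.
So the chain rule again gives (\ref{grad}), and hence (\ref{key}). This
time $\phi(\infty)=0$, because $t_{0s}=|v|^2$. Thus
$I(V,R\cup\{s\})=I(V,R)$, and $I(V,R)$ is independent of $R$. Comparing
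$R=V$ with $R=\{0\}$ yields
\begin{equation}
f(\mathbf 0)=\sum_{T\text{ on }V}\int f^{(T)}\prod_{i=1}^N\frac{dw_i}{-\pi},
\qquad w_0=0.
\end{equation}
Deleting the vertex $0$ and marking its neighbors turns $T$ into a forest
on $[N]$ with one marked vertex in each tree. This is the Forest-Root
formula, with $t_{0i}$ as the root variables.

\begin{thebibliography}{BI03b}

\bibitem[BI03a]{BI03a}
D.~C. Brydges and J.~Z. Imbrie.
\newblock Branched polymers and dimensional reduction.
\newblock {\em Ann. of Math.}, 158:1019--1039, 2003.
\newblock arXiv:math-ph/0107005.

\bibitem[BI03b]{BI03b}
D.~C. Brydges and J.~Z. Imbrie.
\newblock Dimensional reduction formulas for branched polymer correlation
functions.
\newblock {\em J. Statist. Phys.}, 110:503--518, 2003.
\newblock arXiv:math-ph/0203055.

\bibitem[BW88]{BW88}
D.~C. Brydges and J.~Wright.
\newblock Mayer expansions and the Hamilton-Jacobi equation. II. Fermions,
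dimensional reduction formulas.
\newblock {\em J. Statist. Phys.}, 51:435--456, 1988.
\newblock Erratum, 97:1027, 1999.

\bibitem[Car03]{Car03}
J.~Cardy.
\newblock Lecture on branched polymers and dimensional reduction.
\newblock arXiv:cond-mat/0302495, 2003.

\bibitem[Car23]{Car23}
J.~Cardy.
\newblock The Yang-Lee edge singularity and related problems.
\newblock arXiv:2305.13288, 2023.

\bibitem[Hel16]{Hel16}
T.~Helmuth.
\newblock Dimensional reduction for generalized continuum polymers.
\newblock arXiv:1605.09093, 2016.

\bibitem[Imb03]{Imb03}
J.~Z. Imbrie.
\newblock Dimensional reduction and crossover to mean-field behavior for
branched polymers.
\newblock arXiv:math-ph/0303015, 2003.

\bibitem[Imb04]{Imb04}
J.~Z. Imbrie.
\newblock Dimensional reduction for directed branched polymers.
\newblock arXiv:math-ph/0402074, 2004.

\bibitem[KW09]{KW09}
R.~Kenyon and P.~Winkler.
\newblock Branched polymers.
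\newblock {\em Amer. Math. Monthly}, 116:612--628, 2009.
\newblock arXiv:0709.2325.

\bibitem[MP13]{MP13}
K.~M\'esz\'aros and A.~Postnikov.
\newblock Branched polymers and hyperplane arrangements.
\newblock {\em Discrete Comput. Geom.}, 50:22--38, 2013.

\bibitem[PS81]{PS81}
G.~Parisi and N.~Sourlas.
\newblock Critical behavior of branched polymers and the Lee-Yang edge
singularity.
\newblock {\em Phys. Rev. Lett.}, 46:871--874, 1981.

\bibitem[Rue69]{Rue69}
D.~Ruelle.
\newblock {\em Statistical Mechanics: Rigorous Results}.
\newblock Benjamin, New York, 1969.

\end{thebibliography}
\end{document}
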